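\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sharpp}{\sharp\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Approximation schemes for partial derivatives\\ and for the rank of local matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many lower bounds for arithmetic circuits measure a polynomial by the dimension of the span of its partial derivatives. Garcia-Marco, Koiran, Pecatte and Thomass\'e proved that this dimension is $\sharpp$-hard to compute for a multilinear polynomial given as a sum of monomials, and asked whether it can be approximated.

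We show that it can be approximated within a factor $1+\eps$ in randomized quasi-polynomial time, for all polynomials of polylogarithmic individual degree. The main step is a randomized polynomial-time approximation scheme for the rank of a matrix of exponential size, given as a sum of terms that each act on a bounded number of tensor factors. It requires no assumption on the spectrum or on the pattern of interactions. In particular, the fraction of zero-energy states of a local Hamiltonian on qubits can be estimated to any constant precision in polynomial time, without a spectral gap.
\end{abstract}

\section{Introduction}

For a polynomial $f(x_1,\ldots,x_n)$, let $\partial^* f$ be the linear space spanned by its partial derivatives of all orders. Since the work of Nisan and Wigderson~\cite{NW96}, its dimension has been a standard tool for proving circuit lower bounds (see the survey~\cite{CKW11}). For instance, if $f$ is a sum of $r$ products of $d$ affine functions then $r \geq (\dim \partial^* f)/2^d$. An algorithm that estimates $\dim\partial^* f$ therefore produces lower bounds on the circuit size of its input.

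The study of $\dim \partial^* f$ as a computational problem was initiated by Garcia-Marco, Koiran, Pecatte and Thomass\'e~\cite{GKPT}; see also~\cite[Section~9.3]{IP22}. The input $f$ is given by the list of its $s$ nonzero monomials. They showed that the exact problem is $\sharpp$-hard, even for multilinear homogeneous polynomials with 0/1 coefficients. For multilinear homogeneous polynomials they also gave upper and lower bounds that are a factor $s$ apart. Their other lower bound, the trace method, can miss the true value by an unbounded factor. They asked for an efficient approximation algorithm with a reasonable performance guarantee, or for a proof that there is none.

The difficulty is that $\dim\partial^* f$ is the rank of a matrix of exponential size, and that rank is not a continuous function. Sampling gives access to approximate spectral information, which cannot tell a zero singular value from a tiny one. Sampling algorithms for the dimension of a kernel accordingly assume a spectral gap~\cite{AGSS23}. Elek~\cite{Elek10} dispenses with this assumption for Laplacians of bounded degree, but our matrices have unbounded degree and arbitrary rational entries.

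\subsection*{Our contributions}

We answer the approximation question of~\cite{GKPT} positively for multilinear polynomials, and more generally for polynomials of small individual degree. If every variable has degree at most $\delta$ in $f$, we approximate $\dim \partial^* f$ within a factor $1+\eps$ in randomized time $2^{\poly(\delta,\log |f|,1/\eps)}$, where $|f|$ is the bit size of the input (Theorem~\ref{main}). To our knowledge, no guarantee subpolynomial in $s$ was previously known. It follows that for multilinear polynomials, approximation within a constant factor is not NP-hard unless NP has randomized quasi-polynomial time algorithms.

This result is deduced from a more general one. Consider a matrix acting on $\qq^m \otimes (\qq^2)^{\otimes n}$ which is a sum of terms, each involving the first factor and at most $k$ of the others. We show in Theorem~\ref{local} that its rank can be approximated within a factor $1+\eps$ in time
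\[
2^{O(k^2/\eps^2)}\, n^{O(k/\eps)}
\]
times a polynomial in the input size. A commutative special case is counting the satisfying assignments of a DNF formula of width $k$, which is solved approximately by the Karp--Luby algorithm~\cite{KL83}. Two other special cases are the following.
\begin{itemize}
\item The dimension of an ideal of $\qq[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$ generated by polynomials of bounded degree has a polynomial-time approximation scheme.
\item The multiplicity of a given rational eigenvalue of a $k$-local Hamiltonian on $n$ qubits can be computed within $\eps 2^n$ in polynomial time, for fixed $k$ and $\eps$ (Corollary~\ref{hamiltonian}). Counting ground states exactly is $\sharpp$-hard even with an inverse polynomial gap~\cite{BFS11}.
\end{itemize}

The method is algebraic. We first write our matrix as a polynomial in anticommuting matrices $\gamma_i$, which are necessarily of exponential size. We then replace $\gamma_i$ by a linear form $\sum_{c} \eta_c\, y_{ic}$ in a \emph{constant} number of exterior variables $\eta_c$. The coefficients $y_{ic}$ belong to a Weyl algebra: they commute up to a formal parameter $\hbar$. We show that this substitution nearly preserves the normalized rank, and that almost all of this rank is visible modulo a constant power of $\hbar$. At that precision, a Taylor expansion at a random point reduces the problem to ranks of matrices of polynomial size.

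Several ingredients come from elsewhere. Trading anticommutation for commutation by means of exterior variables is the principle of the Grassmann envelope~\cite{Kemer91}. Generic linear forms in an exterior algebra were used algorithmically by Brand, Dell and Husfeldt~\cite{BDH18}. The fact that high orders of a perturbation contribute little rank underlies the approximation schemes for the rank of explicit symbolic matrices in~\cite{BJP18,BBJP19}, which are the closest algorithmic results that we know of. The reduction from partial derivatives to local matrices uses the ball growing technique of Awerbuch~\cite{Awerbuch85}.

\subsection*{Organization of the paper}

Section~\ref{elementary} fixes the notation and shows that distant monomials of $f$ contribute almost independently to $\dim\partial^* f$. Section~\ref{deformation} presents the approximation scheme for local matrices and can be read on its own. We prove its performance guarantee in Section~\ref{bounds}, give the algorithm in Section~\ref{algorithm}, and treat tensor factors of larger dimension in Section~\ref{qudits}. The approximation scheme for $\dim\partial^* f$ is in Section~\ref{partials}.

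\subsection*{Open problems}

Our results leave the following questions unanswered.
\begin{enumerate}
\item The running time in Theorem~\ref{main} is quasi-polynomial only when the individual degree is polylogarithmic. Can this restriction be removed? Is there a similar scheme for the derivatives of one prescribed order?
\item Is there a polynomial-time scheme for multilinear polynomials? Can our algorithms be derandomized?
\item Is the superpolynomial dependence on $1/\eps$ in Theorem~\ref{local} necessary? See~\cite{LKBH26} for hardness results on related kernel counting problems.
\end{enumerate}

\section{Elementary estimates} \label{elementary}

As in~\cite{GKPT}, we work with the scaled monomials $x^\alpha=\prod_i x_i^{\alpha_i}/\alpha_i!$. We write $f=\sum_{\alpha\in\MM} a_\alpha x^\alpha$ with nonzero rational coefficients, and we identify a monomial with its tuple of exponents. Let $s=|\MM|\geq 1$, and let $\delta\geq 1$ be an upper bound on all exponents. Tuples are compared coordinatewise, and $\alpha\wedge\alpha'$ is their coordinatewise minimum.

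Let $M$ be the matrix with entries $M_{\beta,\beta'}=a_{\beta+\beta'}$, where $a_\alpha=0$ for $\alpha\notin\MM$. Its row $\beta$ lists the coefficients of $\partial_\beta f$, so that $\dim\partial^* f=\rk M$. We set
\[
\vol(\alpha)=\prod_{i=1}^n(\alpha_i+1), \qquad V=\max_{\alpha\in\MM}\vol(\alpha).
\]

\begin{lemma} \label{crude}
$V/s\leq \dim\partial^* f\leq sV$.
\end{lemma}
\begin{proof}
The number of nonzero rows of $M$ is between $V$ and $sV$. This gives the upper bound. Pick a set of columns that is a basis of the column space. Every nonzero row has a nonzero entry in one of these columns, and a column has at most $s$ nonzero entries. Hence $V\leq s\rk M$.
\end{proof}

For $X\subseteq\MM$, let $\varphi(X)$ be the dimension of the span of the derivatives $\partial_\beta f$ such that $\beta\leq\alpha$ for some $\alpha\in X$. The function $\varphi$ is monotone and subadditive, and $\varphi(\MM)=\dim\partial^* f$.

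Fix a parameter $0<\kappa<1$. We make $\MM$ into a graph by declaring that two distinct monomials $\alpha,\alpha'$ are \emph{adjacent} if $\vol(\alpha\wedge\alpha')\geq\kappa V$. Distances always refer to this graph.

\begin{lemma} \label{close}
Adjacent monomials differ in at most $2(\delta+1)\ln(1/\kappa)$ coordinates.
\end{lemma}
\begin{proof}
We have $\vol(\alpha\wedge\alpha')/\vol(\alpha)\geq\kappa$. Each coordinate with $\alpha'_i<\alpha_i$ contributes a factor of at most $1-1/(\delta+1)$ to this ratio, so there are at most $(\delta+1)\ln(1/\kappa)$ of them. The coordinates with $\alpha_i<\alpha'_i$ are counted in the same way.
\end{proof}

Let $Z$ be the set of tuples that lie below two distinct nonadjacent monomials of $f$. Then
\begin{equation} \label{sizeZ}
|Z|\leq s^2\kappa V/2.
\end{equation}

\begin{lemma} \label{additive}
If $X_1,\ldots,X_p$ are nonempty subsets of $\MM$ at pairwise distance at least $4$, then $\sum_j\varphi(X_j)\leq\dim\partial^* f+s^3\kappa V$.
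\end{lemma}
\begin{proof}
Let $M^\circ$ be obtained from $M$ by setting to zero the rows and columns indexed by $Z$. Define $\varphi^\circ(X)$ like $\varphi(X)$, using the rows of $M^\circ$. Then $\varphi(X)\leq\varphi^\circ(X)+2|Z|$ for all $X$, and $\rk M^\circ\leq\rk M$.

Suppose that column $\beta'$ of $M^\circ$ has nonzero entries in rows $\beta_1\leq\alpha_1$ and $\beta_2\leq\alpha_2$, where $\alpha_1,\alpha_2\in\MM$. Then $\beta_1,\beta',\beta_2\notin Z$. Consecutive monomials in the sequence
\[
\alpha_1,\quad \beta_1+\beta',\quad \beta_2+\beta',\quad \alpha_2
\]
are therefore equal or adjacent, and $\alpha_1,\alpha_2$ are at distance at most 3. Thus the rows attached to different sets $X_j$ have disjoint supports in $M^\circ$, and $\sum_j\varphi^\circ(X_j)\leq\rk M^\circ$. We conclude by~\eqref{sizeZ}, since $p\leq s$.
\end{proof}

\section{The deformation method} \label{deformation}

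Let $V_1,\ldots,V_n$ be finite-dimensional rational vector spaces, called \emph{sites}. A site of dimension 2 is a \emph{qubit}. A \emph{$k$-local matrix} is an endomorphism $P$ of $\qq^m\otimes V_1\otimes\cdots\otimes V_n$ given as a sum of terms, each of which acts as the identity on all but at most $k\geq1$ of the sites. A term is specified by the list of its sites and by its matrix on the tensor product of $\qq^m$ with these sites. We denote by $|P|$ the bit size of this description. The \emph{normalized rank} of $P$ is
\[
r(P)=\frac{\rk P}{\dim V_1\cdots\dim V_n}.
\]
Rectangular matrices are handled by padding with zeros.

\begin{theorem} \label{local}
There is a randomized algorithm which, given a $k$-local matrix $P$ on $n$ qubits and $0<\eps<1$, outputs a number $\rho$ such that
\[
(1-\eps)\,r(P)\leq\rho\leq r(P)
\]
with probability at least $2/3$. It runs in time $|P|^{O(1)}\,2^{O(k^2/\eps^2)}\,n^{O(k/\eps)}$.
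\end{theorem}

\begin{corollary} \label{hamiltonian}
Fix $k$ and $\eps$. Given a $k$-local Hamiltonian $H$ on $n$ qubits with entries in $\qq(\sqrt{-1})$ and a rational number $a$, the dimension of $\ker(H-a)$ can be computed within $\eps2^n$ in randomized polynomial time.
\end{corollary}
\begin{proof}
Separating real and imaginary parts turns $H-a$ into a $k$-local matrix with $m=2$ and doubles its rank.
\end{proof}

We now set up the proof of Theorem~\ref{local}. All tensor products are ordinary tensor products, with no sign rule. Over a noncommutative ring, matrices act on column vectors from the left and scalars act from the right.

Let $(q_1,\ldots,q_{3n})=(1,-1,-1,\ldots,1,-1,-1)$, and consider the Clifford relations
\begin{equation} \label{clifford}
\Gamma_i^2=q_i,\qquad \Gamma_i\Gamma_j=-\Gamma_j\Gamma_i\quad(i\neq j).
\end{equation}
We fix rational matrices $\gamma_1,\ldots,\gamma_{3n}$ that satisfy these relations, for instance the regular representation of the Clifford algebra. They act on a space $S$, and they are used only in the analysis.

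\begin{lemma} \label{encode}
From $P$ we can compute in polynomial time a noncommutative polynomial $p$ in $3n$ variables, homogeneous of degree $2k$ and with coefficients in $\End(\qq^m)$, with the following property. If $\Gamma_1,\ldots,\Gamma_{3n}$ are $a\times a$ matrices over a division $\qq$-algebra $\dd$ and satisfy~\eqref{clifford}, then $\rk p(\Gamma)=a\,r(P)$.
\end{lemma}
Here a monomial of $p$ with coefficient $C$ evaluates to $C\otimes\Gamma_{i_1}\cdots\Gamma_{i_{2k}}$. The term $2^{O(k)}$ in the cost of computing $p$ is polynomial in $|P|$ when some term has $k$ sites, which we may assume.
\begin{proof}
The algebra $\End(\qq^2)$ is generated by two anticommuting involutions $X,Z$, and has basis $1,X,Z,XZ$. For the first qubit, we map these four elements to
\[
\Gamma_1\Gamma_1,\qquad \Gamma_1\Gamma_2,\qquad \Gamma_1\Gamma_3,\qquad -\Gamma_2\Gamma_3 .
\]
By~\eqref{clifford}, this is a homomorphism. We do the same for qubit $j$ with $\Gamma_{3j-2}$, $\Gamma_{3j-1}$, $\Gamma_{3j}$. The images for different qubits commute, so we obtain a unital homomorphism from $\End((\qq^2)^{\otimes n})$ to $a\times a$ matrices over $\dd$. To define $p$, expand each term of $P$ in the above bases, perform this substitution, and pad with factors $\Gamma_1\Gamma_1$ up to degree $2k$.

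The images of the matrix units decompose $\dd^a$ as $(\qq^2)^{\otimes n}\otimes W$, where $W$ is a right $\dd$-vector space of dimension $a/2^n$. In this decomposition $p(\Gamma)=P\otimes\mathrm{Id}_W$.
\end{proof}

Let $t\geq1$ be an integer. We introduce indeterminates $y_{ic}$ for $1\leq i\leq 3n$ and $1\leq c\leq t$, and a generic $t\times t$ skew-symmetric matrix $\omega=(\omega_{cd})$. Let $F=\qq(y,\omega)$. We denote by $\OO$ the space $F[[\hbar]]$ equipped with the Moyal product~\cite{Moyal49}:
\begin{equation} \label{moyal}
g*h=\mathrm{mult}\circ\exp\Big(\frac{\hbar}{2}\sum_{i}q_i\sum_{c,d}\omega_{cd}\,
\frac{\partial}{\partial y_{ic}}\otimes\frac{\partial}{\partial y_{id}}\Big)(g\otimes h).
\end{equation}
Here $\mathrm{mult}$ is the ordinary multiplication. This product is associative, because the partial derivatives commute with each other and kill $\omega$. The elements $\hbar$ and $\omega_{cd}$ are central, and
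\begin{equation} \label{weyl}
[y_{ic},y_{id}]=q_i\hbar\,\omega_{cd},\qquad [y_{ic},y_{jd}]=0\quad(i\neq j).
\end{equation}
The polynomials in $y,\omega,\hbar$ form a subalgebra $U$ of $\OO$. It is presented by~\eqref{weyl} and by the centrality of $\hbar$ and $\omega$. Indeed, the ordered monomials in the generators span the algebra with this presentation, and they form a basis of $U$.

Since $\OO/\hbar\OO$ is the field $F$, every nonzero element of $\OO$ is a unit times a power of $\hbar$. In particular $\OO[\hbar^{-1}]$ is a division algebra. Moreover, Gaussian elimination with pivots of minimal valuation puts any square matrix over $\OO$ in Smith form. That is, it writes the matrix as $E_1DE_2$, where $E_1,E_2$ are invertible over $\OO$ and $D$ is diagonal, with entries that are zero or powers of $\hbar$.

Let $\Lambda$ be the exterior algebra over $\qq$ on $t$ generators. We denote by $\eta_1,\ldots,\eta_t\in\End(\Lambda)$ the left multiplications by these generators, and we define
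\[
G_i=\sum_{c=1}^t\eta_c\otimes y_{ic},\qquad
\Omega=\sum_{c<d}\omega_{cd}\,\eta_c\eta_d .
\]
The $\eta_c$ anticommute and have square zero, so~\eqref{weyl} gives
\begin{equation} \label{almost}
G_i^2=q_i\hbar\,\Omega,\qquad G_iG_j=-G_jG_i\quad(i\neq j).
\end{equation}
Our substitute for $P$ is the matrix $Q=p(G)$. Its entries are in $U$, and its size is only $m2^t$. We fix a Smith form of $Q$ and denote by $\nu_j$ the number of diagonal entries equal to $\hbar^j$.

\begin{proposition} \label{sandwich}
For $\ell\geq k$, the number $\nu=\nu_0+\cdots+\nu_{\ell-1}$ satisfies
\[
\Big(1-\frac{k}{\ell}\Big)\Big(1-2k\sqrt{2/t}\Big)\,r(P)\ \leq\ \frac{\nu}{2^t}\ \leq\ r(P).
\]
\end{proposition}

\begin{example}
For $P=1+X$ on one qubit we have $r(P)=1/2$ and $Q=G_1^2+G_1G_2$. Modulo $\hbar$, the matrix $Q$ is the multiplication by a product of two generic linear forms of $\Lambda$. Hence $\nu_0/2^t=1/4$ for $t\geq2$. Commuting coefficients would thus miss half of the rank.
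\end{example}

\subsection{Proof of Proposition~\ref{sandwich}} \label{bounds}

For the upper bound, we perturb the $G_i$ so that they satisfy the Clifford relations up to an invertible factor.

\begin{lemma} \label{upper}
$\nu\leq2^t\,r(P)$.
\end{lemma}
\begin{proof}
Let $\dd$ be the division algebra of Laurent series in a central variable $\lambda$ with coefficients in $\OO[\hbar^{-1}]$. Let $\pi\in\End(\Lambda)$ act as $1$ in even degrees and as $-1$ in odd degrees. It anticommutes with every $G_i$. Consider the following matrices of size $2^t\dim S$ over $\dd$:
\[
\Gamma_i=G_i\otimes\mathrm{Id}_S+\lambda\,\pi\otimes\gamma_i .
\]
By~\eqref{almost} they anticommute, and $\Gamma_i^2=q_i(\lambda^2+\hbar\Omega)$. The matrix $\Omega$ is nilpotent and commutes with $\pi$ and with the $G_i$. The binomial series therefore defines an invertible matrix $u=\lambda(1+\hbar\Omega/\lambda^2)^{1/2}$ which commutes with the $\Gamma_i$. The matrices $u^{-1}\Gamma_i$ satisfy~\eqref{clifford}. By homogeneity and Lemma~\ref{encode},
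\[
\rk p(\Gamma)=\rk p(u^{-1}\Gamma)=2^t\dim S\cdot r(P).
\]
On the other hand, $p(\Gamma)\equiv Q\otimes\mathrm{Id}_S$ modulo $\lambda$. A submatrix that is invertible modulo $\lambda$ is invertible over $\dd$. Hence $\rk p(\Gamma)\geq\dim S\cdot\rk Q\geq\dim S\cdot\nu$.
\end{proof}

For the lower bound we will specialize $G_i$ to $\zeta\otimes\gamma_i$, where
\[
\zeta=\sum_{c=1}^t\eta_c\otimes\eta_c\in\End(\Lambda\otimes\Lambda).
\]
Although $\zeta$ is nilpotent, it has almost full rank.

\begin{lemma} \label{zeta}
$\rk\zeta^{2k}\geq4^t\big(1-2k\sqrt{2/t}\big)$.
\end{lemma}
\begin{proof}
The operators $z_c=\eta_c\otimes\eta_c$ commute and have square zero. The monomial basis of $\Lambda\otimes\Lambda$ is indexed by pairs $(I,J)$ of subsets of $\{1,\ldots,t\}$. We group these pairs according to the values of $I\setminus J$ and $J\setminus I$. Up to signs, a group consists of the vectors $\big(\prod_{c\in K}z_c\big)v$, where $v$ is fixed and $K$ ranges over the subsets of the complement $C$ of $I\triangle J$.

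In this basis, $\zeta$ maps $K$ to the sum of the subsets of $C$ obtained by adding one element to $K$. Inclusion matrices between two levels of the Boolean lattice have full rank over $\qq$~\cite{Gottlieb}. So the kernel of $\zeta$ on this group has dimension
\[
\binom{|C|}{\lfloor|C|/2\rfloor}\leq\frac{2^{|C|}}{\sqrt{|C|+1}} .
\]
For a uniformly random pair $(I,J)$, the size of $C$ is binomial with parameters $t$ and $1/2$, and $\mathbb{E}[1/(|C|+1)]\leq2/(t+1)$. By the Cauchy--Schwarz inequality, $\dim\ker\zeta\leq4^t\sqrt{2/t}$. Finally, $\dim\ker\zeta^{2k}\leq2k\dim\ker\zeta$.
\end{proof}

We also need a certificate for the value of $\nu$ which has polynomial entries.

\begin{lemma} \label{certificate}
There is a matrix $B$ over $U$ with $m2^t-\nu$ columns such that $QB\equiv0$ modulo $\hbar^\ell$, and such that the reduction $B_0(y,\omega)$ of $B$ modulo $\hbar$ has full column rank over $F$.
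\end{lemma}
\begin{proof}
Let $Q=E_1DE_2$ be our Smith form. The columns of $E_2^{-1}$ corresponding to the diagonal entries of $D$ that are divisible by $\hbar^\ell$ form a matrix $B'$ over $\OO$ with these two properties. Let $h\in\qq[y,\omega]$ be a common denominator for the coefficients of $1,\hbar,\ldots,\hbar^{\ell-1}$ in $B'$. A derivative of order $j<\ell$ of such a coefficient has denominator $h^{j+1}$. A derivative of order $j$ of the ordinary power $h^{2\ell}$ is divisible by $h^{2\ell-j}$, and hence by $h^{j+1}$. By~\eqref{moyal}, the matrix $B'*h^{2\ell}$ has polynomial coefficients modulo $\hbar^\ell$. We let $B$ be its truncation.
\end{proof}

\begin{lemma} \label{lower}
$2^t\nu\geq(1-k/\ell)\,\rk(\zeta^{2k})\,r(P)$.
\end{lemma}
\begin{proof}
On the space $N=\Lambda\otimes S$, consider the operators
\[
A_{ic}=\eta_c\otimes\gamma_i,\qquad W_{cd}=2\eta_c\eta_d\otimes\mathrm{Id}_S .
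\]
We have $[A_{ic},A_{jd}]=\eta_c\eta_d\otimes(\gamma_i\gamma_j+\gamma_j\gamma_i)$. This is $q_iW_{cd}$ if $i=j$, and $0$ otherwise. The $W_{cd}$ commute with each other and with the $A_{ic}$.

Let $\OO'$ be obtained from $\OO$ by adjoining a central square root $\mu$ of $\hbar$, and let $\lambda$ be a central variable. The assignments
\[
y_{ic}\mapsto\lambda y_{ic}+\mu A_{ic},\qquad
\omega_{cd}\mapsto\lambda^2\omega_{cd}+W_{cd},\qquad
\hbar\mapsto\hbar
\]
respect the presentation of $U$. They define a homomorphism $\Phi:U\to\End(N)\otimes\OO'[\lambda]$, which we apply entrywise to $Q$ and to the matrix $B$ of Lemma~\ref{certificate}. Then $\Phi(Q)$ is a square matrix of size $a=m2^t\dim N$, and $\Phi(B)$ has $b=a-\nu\dim N$ columns. We record three facts.
\begin{itemize}
\item[(i)] $\Phi(Q)\Phi(B)\equiv0$ modulo $\mu^{2\ell}$.
\item[(ii)] Modulo $\mu$, the matrix $\Phi(B)$ has full column rank over $F(\lambda)$. Indeed, it is equal to $B_0(\lambda y,\lambda^2\omega+W)$, and the $W_{cd}$ raise the degree in $\Lambda$. In a basis of $N$ ordered by degree, it is therefore block triangular with diagonal blocks $B_0(\lambda y,\lambda^2\omega)$. These blocks have full column rank already at $\lambda=1$.
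\item[(iii)] At $\lambda=0$ we have $\Phi(G_i)=\mu\,\zeta\otimes\gamma_i$. Up to the order of the tensor factors, $\Phi(Q)$ then becomes $\mu^{2k}\,\zeta^{2k}\otimes p(\gamma)$. By Lemma~\ref{encode}, this is $\mu^{2k}$ times a rational matrix of rank
\[
\rho_0=\rk(\zeta^{2k})\cdot\dim S\cdot r(P).
\]
\end{itemize}

It remains to compare lengths of right modules over $R=\OO'/(\mu^{2\ell})$. This ring has length $2\ell$. For $L\geq1$, let our two matrices act on column vectors over $R[\lambda]/(\lambda^L)$. We use twice the fact that the image of a filtered map is at least as long as the image of the associated graded map.

First filter by the powers of $\mu$. There are $2\ell$ graded pieces, and on each of them $\Phi(B)$ acts through its reduction modulo $\mu$, on $(F[\lambda]/(\lambda^L))^b$. By~(ii) and the Smith form over $F[\lambda]$, the kernel of this reduction has dimension at most some constant $C$ independent of $L$. So the image of $\Phi(B)$ has length at least $2\ell(Lb-C)$. By~(i), the image of $\Phi(Q)$ has length at most
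\[
2\ell La-2\ell(Lb-C)=2\ell\,(L\nu\dim N+C).
\]

Now filter by the powers of $\lambda$. There are $L$ graded pieces, and by~(iii) the image of $\Phi(Q)$ has length at least $L(2\ell-2k)\rho_0$. Dividing both estimates by $L$ and letting $L\to\infty$, we obtain $\ell\,\nu\dim N\geq(\ell-k)\rho_0$. The lemma follows since $\dim N=2^t\dim S$.
\end{proof}

Proposition~\ref{sandwich} follows from Lemmas~\ref{upper}, \ref{zeta} and~\ref{lower}.

\subsection{Computing the Smith form to bounded order} \label{algorithm}

We now show that $\nu_0,\ldots,\nu_{\ell-1}$ are determined by the ranks of a few explicit matrices over the commutative field $F$.

Introduce new variables $\tau_{ic}$. Let $\WW$ be the space $F[[\tau,\hbar]]$ equipped with the product~\eqref{moyal}, where the derivatives are now taken with respect to $\tau$. The field $F$ is central in $\WW$. We give weight 1 to each $\tau_{ic}$ and weight 2 to $\hbar$. The product is homogeneous for these weights, so the monomials of weight at least $L$ span a two-sided ideal. Let $\WW_L$ be the quotient by this ideal, and let $d_L=\dim_F\WW_L$. We have $d_1=1$ and $d_L\leq(3nt+2)^L$, and we set $d_L=0$ for $L\leq0$.

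The Taylor expansion $g(y,\omega)\mapsto g(y+\tau,\omega)$ is multiplicative for the ordinary product and turns $\partial/\partial y_{ic}$ into $\partial/\partial\tau_{ic}$. It therefore induces a ring homomorphism $\OO\to\WW_L$. Through this homomorphism, $Q$ acts on $\WW_L^{m2^t}$ by left multiplication. We denote by $Q_L$ the resulting $F$-linear map.

\begin{lemma} \label{triangular}
$\rk Q_L=\sum_{j\geq0}\nu_j\,d_{L-2j}$.
\end{lemma}
\begin{proof}
In the Smith form $Q=E_1DE_2$, the matrices $E_1$ and $E_2$ act invertibly. Multiplication by $\hbar^j$ on $\WW_L$ has rank $d_{L-2j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We take $\ell=\lceil2k/\eps\rceil$ and $t=\lceil32k^2/\eps^2\rceil$. By Proposition~\ref{sandwich}, it suffices to compute $\nu$ and to output $\nu/2^t$. By Lemma~\ref{triangular}, the ranks of $Q_1,Q_3,\ldots,Q_{2\ell-1}$ determine $\nu_0,\ldots,\nu_{\ell-1}$ through a triangular linear system with unit diagonal.

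The element $y_{ic}$ of $\OO$ acts on $\WW_L$ as the operator
\[
y_{ic}+\tau_{ic}+\frac{q_i\hbar}{2}\sum_d\omega_{cd}\frac{\partial}{\partial\tau_{id}} .
\]
In the monomial basis, its entries are affine functions of $(y,\omega)$. Substituting these operators in $p(G)$ gives $Q_L$, whose entries are therefore polynomials of degree at most $2k$ in $(y,\omega)$. For $L<2\ell$, the size of $Q_L$ is at most
\[
K=m2^t(3nt+2)^{2\ell}=m\,2^{O(k^2/\eps^2)}\,n^{O(k/\eps)}.
\]

We replace the $y_{ic}$ and the $\omega_{cd}$ with $c<d$ by independent random integers in $\{1,\ldots,6k\ell K\}$. In each of our $\ell$ matrices, pick a nonzero minor of maximal size. It has degree at most $2kK$. By the Schwartz--Zippel lemma~\cite{Schwartz80}, all $\ell$ ranks are preserved with probability at least $2/3$. The specialized matrices can be constructed, and their ranks computed, in time polynomial in $K$ and $|P|$.
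\end{proof}

\subsection{Extension to larger sites} \label{qudits}

Sites of arbitrary dimension can be simulated by qubits, at the price of a small additive error.

\begin{corollary} \label{general}
Let $P$ be a $k$-local matrix with $T$ terms on $n$ sites of dimension at most $d$, and let $0<\eps,\xi<1$. With probability at least $2/3$, we can compute a number $\rho$ such that $|\rho-r(P)|\leq\eps\,r(P)+\xi$ in time
\[
|P|^{O(1)}\,2^{\poly(k,\ \log(ndmT/\xi),\ 1/\eps)}.
\]
\end{corollary}
\begin{proof}
Let $j=\lceil\log_2(2dmTk/\xi)\rceil$. For each site $V_i$, we identify $(\qq^2)^{\otimes j}$ with the direct sum of several copies of $V_i$ and of a remainder of dimension less than $d$. The tensor product of these $n$ spaces then splits into summands. A site is \emph{bad} in a summand if it contributes its remainder. We let each term of $P$ act as before on the summands where none of its sites is bad, and as zero on the others. This defines a $kj$-local matrix $P'$ on $nj$ qubits.

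Choose a summand with probability proportional to its dimension. Then $r(P')$ is the expected normalized rank of the sum of those terms of $P$ that have no bad site. A term is dropped with probability at most $kd/2^j$, and its normalized rank is at most $m$. Hence $|r(P')-r(P)|\leq mTkd/2^j\leq\xi/2$. It remains to apply Theorem~\ref{local} to $P'$.
\end{proof}

\section{Approximation result for the space of partial derivatives} \label{partials}

We return to the notation of Section~\ref{elementary}.

\begin{theorem} \label{main}
There is a randomized algorithm which, given $0<\eps<1$ and a polynomial $f\in\qq[x_1,\ldots,x_n]$ written as a sum of $s$ monomials, approximates $\dim\partial^* f$ within a factor $1+\eps$ with probability at least $2/3$. If every variable has degree at most $\delta$ in $f$, it runs in time
\[
|f|^{O(1)}\,2^{\poly(\delta,\ \log(ns),\ 1/\eps)}.
\]
In particular, the running time is quasi-polynomial for multilinear polynomials and fixed $\eps$.
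\end{theorem}

The matrix $M$ of partial derivatives is not given to us as a local matrix, since two monomials of $f$ may differ in many variables. We will cut the graph on $\MM$ into pieces of small radius, and apply the following lemma to each piece.

\begin{lemma} \label{ball}
Let $X\subseteq\MM$ be contained in a ball of radius $R$ around a monomial $\alpha^0$, and let $k_0=\lceil2(R+1)(\delta+1)\ln(1/\kappa)\rceil$. We can construct a $3k_0$-local matrix $P$ on sites of dimensions $\alpha^0_1+1,\ldots,\alpha^0_n+1$ such that
\[
|\rk P-\varphi(X)|\leq s^2\kappa V.
\]
It has at most $s^3$ terms, its parameter $m$ is at most $s(\delta+1)^{k_0}$, and the construction takes time $|f|^{O(1)}(\delta+1)^{O(k_0)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to achieve a factor $1+O(\eps)$, and we may assume that $\eps\leq1/6$. Set
\[
\kappa=\eps^2/s^4,\qquad\theta=\eps V/s^2,\qquad h(X)=\varphi(X)+\theta .
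\]
Then $s^2\kappa V=\eps\theta$, and $s\theta\leq\eps\dim\partial^* f$ by Lemma~\ref{crude}.

Suppose that $X$ is contained in a ball. We apply Corollary~\ref{general} with $\xi=\eps^2/s^2$ to the matrix $P$ of Lemma~\ref{ball}, and multiply the result by $\vol(\alpha^0)\leq V$. This estimates $\rk P$ within $\eps\rk P+\eps\theta$. Adding $\theta$, we obtain a number $\tilde h(X)$ such that
\begin{equation} \label{oracle}
|\tilde h(X)-h(X)|\leq3\eps\,h(X).
\end{equation}
By taking medians of repeated runs, we ensure that with probability at least $2/3$ all the estimates used below satisfy~\eqref{oracle}. We assume from now on that they do.

The algorithm starts with $\mathcal{S}=\MM$ and repeats the following round until $\mathcal{S}$ is empty.
\begin{enumerate}
\item Pick $\alpha^0\in\mathcal{S}$. Let $\mathcal{B}_j$ be the set of elements of $\mathcal{S}$ at distance at most $j$ from $\alpha^0$, in the graph on all of $\MM$.
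\item Find the first $j\in\{0,3,6,\ldots\}$ such that $\tilde h(\mathcal{B}_{j+3})\leq(1+\eps)\,\tilde h(\mathcal{B}_j)$.
\item Record $X=\mathcal{B}_j$ and $X^+=\mathcal{B}_{j+3}$, and remove $X^+$ from $\mathcal{S}$.
\end{enumerate}
There are at most $s$ rounds. If the recorded sets are $X_i$ and $X_i^+$, the output is $\rho=\sum_i\tilde h(X_i)$.

The sets $X_i^+$ cover $\MM$. By subadditivity of $\varphi$ and by the stopping rule,
\[
\dim\partial^* f\leq\sum_ih(X_i^+)\leq\frac{1+\eps}{1-3\eps}\,\rho .
\]
The sets $X_i$ are at pairwise distance at least 4, since all the monomials that survive a round are at distance at least $j+4$ from its center. By Lemma~\ref{additive},
\[
\rho\leq(1+3\eps)\big(\dim\partial^* f+s\eps\theta+s\theta\big)\leq(1+3\eps)(1+2\eps)\dim\partial^* f .
\]

Finally we bound the running time. By Lemma~\ref{crude} and~\eqref{oracle}, all values of $\tilde h$ lie between $\theta/2$ and $2(sV+\theta)$. The ratio of these two numbers is $O(s^3/\eps)$. Each unsuccessful test in step~2 multiplies $\tilde h$ by more than $1+\eps$, so all our balls have radius
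\[
R=O(\eps^{-1}\log(s/\eps)).
\]
We abort if this bound is exceeded, which can happen only if some estimate violates~\eqref{oracle}. Lemma~\ref{ball} is thus applied with $k_0=O(\delta\eps^{-1}\log^2(s/\eps))$. For this value, $\log m$ is polynomial in $\delta$, $\log s$ and $1/\eps$. The claimed running time follows from Corollary~\ref{general}.
\end{proof}

\subsection{Proof of Lemma~\ref{ball}}

Let $Y$ consist of the elements of $X$ and of their neighbors, and let $g=\sum_{\alpha\in Y}a_\alpha x^\alpha$. Consider a tuple $\beta\notin Z$ which lies below some element of $X$. Every monomial of $f$ above $\beta$ belongs to $Y$, so $\partial_\beta f=\partial_\beta g$. Replacing $f$ by $g$ in the definition of $\varphi(X)$ therefore changes at most $|Z|$ of the spanning derivatives. By~\eqref{sizeZ}, it suffices to construct a local matrix whose rank is the dimension of
\begin{equation} \label{space}
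\mathrm{span}\{\partial_\beta g:\ \beta\leq\alpha\text{ for some }\alpha\in X\}.
\end{equation}

We form a matrix with one row for each pair $(\alpha,\beta)$ such that $\beta\leq\alpha\in X$, and one column for each pair $(\alpha',\beta')$ such that $\beta'\leq\alpha'\in Y$. The entry in this row and this column is the coefficient of $x^{\beta+\beta'}$ in $g$. Up to repetitions of rows and columns, this is the coefficient matrix of the derivatives in~\eqref{space}. It therefore has the required rank, and it remains to exhibit its local structure.

For $\alpha\in Y$, let $J(\alpha)$ be the set of coordinates where $\alpha$ differs from $\alpha^0$. By Lemma~\ref{close} we have $|J(\alpha)|\leq k_0$. We index the basis of $\qq^m$ by the pairs $(\alpha,\beta|_{J(\alpha)})$ with $\beta\leq\alpha\in Y$, so that $m\leq s(\delta+1)^{k_0}$. The site $V_i$ has basis $e_0,\ldots,e_{\alpha^0_i}$. Rows and columns are assigned to basis vectors of $\qq^m\otimes V_1\otimes\cdots\otimes V_n$ as follows.
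\begin{itemize}
\item The row $(\alpha,\beta)$ has first factor $(\alpha,\beta|_{J(\alpha)})$. Its factor in $V_i$ is $e_0$ if $i\in J(\alpha)$, and $e_{\beta_i}$ otherwise.
\item The column $(\alpha',\beta')$ has first factor $(\alpha',\beta'|_{J(\alpha')})$. Its factor in $V_i$ is $e_0$ if $i\in J(\alpha')$, and $e_{\alpha^0_i-\beta'_i}$ otherwise.
\end{itemize}
Both assignments are injective. We fill the unused rows and columns with zeros, and call the result $P$.

The matrix $P$ is a sum of terms indexed by the triples $(\alpha,\alpha',\alpha'')\in X\times Y\times Y$. The term of such a triple has entry $a_{\alpha''}$ in row $(\alpha,\beta)$ and column $(\alpha',\beta')$ whenever $\beta+\beta'=\alpha''$, and zeros elsewhere. This condition can be checked coordinate by coordinate. For $i\notin J(\alpha)\cup J(\alpha')\cup J(\alpha'')$ it reads $\beta_i=\alpha^0_i-\beta'_i$, which says that the row and the column have the same factor in $V_i$. Each term therefore acts as the identity on all but at most $3k_0$ sites. Its matrix on the remaining factors has size at most $m(\delta+1)^{3k_0}$ and can be written down directly. \qed

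\end{document}
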